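\documentclass[prl,reprint]{revtex4-1}
\usepackage{amsmath,amssymb,bm,braket}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cx}[1]{[#1]_{\times}}

\begin{document}

\title{Optimal dynamical decoupling of a nitrogen-vacancy center spin with a noisy mechanical drive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A mechanical Rabi field protects a nitrogen-vacancy (NV) center spin from magnetic noise but exposes it to fluctuations of the drive amplitude. We determine the best compromise over all waveforms of peak Rabi frequency $\Omega$. For slow Ornstein--Uhlenbeck noise in the amplitude and the detuning, with diffusion constants $D_a$ and $D_b$, the smallest decoherence rate in the strong-drive regime is $\Gamma_*=\mu D_a^{2/3}D_b^{1/3}\Omega^{-2/3}$, where $\mu\approx2.655$ is an explicit geometric constant. We prove that no waveform does better, and we construct a sequence of frequency-switched $146^\circ$ pulses that approaches this rate for both $^{13}$C hyperfine sublevels at once. Both statements hold to all orders in the noise. The optimal coherence time thus grows as $\Omega^{2/3}$ in the regime where constant dressing degrades and modulated dressing of fixed shape saturates.
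\end{abstract}

\maketitle

Lattice strain couples the $\Ket{+1}$ and $\Ket{-1}$ states of the diamond nitrogen-vacancy (NV) center, so a mechanical resonator can be used to protect this spin qubit from its environment~\cite{barfuss,macq}. MacQuarrie \emph{et al.}~\cite{macq} used such continuous dynamical decoupling (CDD) to raise $T_2^*$ from $2.7$ to $15~\mu$s. They also modeled how $T_2^*$ depends on the Rabi frequency $\Omega$. In their model, the benefit of a stronger drive ends when a relative amplitude noise $\eta$ takes over, after which $T_2^*\simeq\sqrt2/\eta\Omega$ falls. Strong drives are now of practical interest, since mechanical Rabi frequencies have reached $800$~MHz for the silicon-vacancy center~\cite{cornell}.

Many protocols counter amplitude noise by modulating the drive. They include concatenated~\cite{cai}, phase-modulated~\cite{farfurnik}, and mixed~\cite{mdd} decoupling, interference of correlated noise~\cite{salhov24}, continuous phased decoupling~\cite{louzon}, and circularly polarized double driving~\cite{salhov26}. Each is optimized within a chosen family of waveforms. Other work has optimized a noiseless drive~\cite{gordon}, studied given sequences with imperfect pulses~\cite{gutmann,qi}, and analyzed or numerically optimized gates under time-dependent control noise~\cite{kabytayev,yang}. To our knowledge, the best coherence available to an arbitrary waveform has not been found when both the field and the drive fluctuate.

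Here, we solve this problem theoretically for strong driving and slow noise. We prove a lower bound on the decoherence rate of every open-loop waveform and give an explicit waveform that approaches it, including the constant. The bound covers the modulated drives above whenever their tones share a common amplitude noise. At equal peak Rabi frequency, the optimal rate is smaller than that of any waveform of fixed shape by a factor that grows as $\Omega^{2/3}$. It is four times smaller than that of an optimally spaced train of standard three-pulse composite $\pi$ rotations.

We start from the rotating-wave Hamiltonian of Ref.~\cite{macq} in the thermally isolated $\{+1,-1\}$ subspace and let the drive vary in time:
\begin{equation}
H=\tfrac12\left\{[1+\epsilon(t)]\,\bm\Omega(t)+[\xi+\delta(t)]\,\hat{\bm z}\right\}\cdot\hat{\bm\sigma}.
\label{eq:H}
\end{equation}
The waveform $\bm\Omega(t)$ is any piecewise continuous vector in the $xy$ plane with $|\bm\Omega(t)|\le\Omega$. Amplitude, phase, and frequency modulation are all allowed. The static offset $\xi$ takes the values $\xi_\pm=\Delta\pm A_\|$ in the two $^{13}$C sublevels, where $\Delta$ is the mechanical detuning and $A_\|$ is the hyperfine coupling.

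As is standard in CDD modeling~\cite{cai,mdd}, the amplitude noise $\epsilon$ and the magnetic noise $\delta=2\gamma\,\delta b$ are independent, stationary, zero-mean Ornstein--Uhlenbeck (OU) processes. Their standard deviations are $\eta$ and $\sigma$, their correlation times are $\tau_a$ and $\tau_b$, and their diffusion constants are $D_a=\eta^2/\tau_a$ and $D_b=\sigma^2/\tau_b$.

We measure coherence by $W=2F-1$, where $F=\max_{U_0}\E|\tr U_0^\dagger U|^2/4$ is the entanglement fidelity of the propagator $U$ with the best fixed unitary $U_0$. The average $\E$ runs over the noise and the sublevel. For pure dephasing, $W$ is the Ramsey envelope. Because $F$ tests all input states, locking a single state does not keep $W$ high.

The natural scales of the problem are
\begin{equation}
\ell=\left(\frac{D_a}{\Omega D_b}\right)^{1/3},\qquad
\Lambda=\Omega\ell=\left(\frac{\Omega}{\Omega_*}\right)^{2/3},
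\end{equation}
with $\Omega_*=\sqrt{D_b/D_a}$. By the strong-drive, slow-noise regime we mean that
\begin{equation}
\zeta=\max\left\{\frac1\Lambda,\ \eta^2\Lambda,\ \sigma\ell,\ |\xi_\pm|\ell,\ \frac{\ell}{\tau_a},\ \frac{\ell}{\tau_b}\right\}
\label{eq:zeta}
\end{equation}
is small. The first two entries require $\Omega_*\ll\Omega\ll\Omega_*/\eta^3$, and the others decrease with $\Omega$. The optimal decoherence rate in this regime is
\begin{align}
\Gamma_*&=\mu\,\frac{D_a^{2/3}D_b^{1/3}}{\Omega^{2/3}},\label{eq:rate}\\
\mu&=3\min_{0<\psi\le\pi/2}\left(\frac{\psi^2}{\sin^2\psi}-\frac{2\psi^2}{3}\right)^{1/3}\approx2.655.\label{eq:mu}
\end{align}

The precise statement is as follows. \emph{For every $\kappa\in(0,1)$ and $K>0$ there are constants $\zeta_0,t_0>0$, depending only on $\kappa$ and $K$, with two properties whenever $\zeta\le\zeta_0$. First, every waveform obeys}
\begin{equation}
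1-W(t)\ge(1-\kappa)\left(1-e^{-\Gamma_*t}\right)
\label{eq:lower}
\end{equation}
\emph{for all $t\ge t_0\ell$. Second, if also $D_b\ell^3\ge\zeta^K$, there is a periodic waveform, with period at most $t_0\ell$, that obeys}
\begin{equation}
1-W(t)\le(1+\kappa)\,\Gamma_*t
\label{eq:upper}
\end{equation}
\emph{at every multiple of its period.}

The two bounds agree for $\Gamma_*t\ll1$. As $\zeta\to0$, they also place the best $1/e$ coherence time between $(1-e^{-1})/\Gamma_*$ and $1/\Gamma_*$. The condition involving $K$ serves only to keep the number of pulses per period fixed. Complete proofs are in the Supplementary Information, and we now explain the mechanism.

Let $R(t)$ be the noiseless rotation of the Bloch sphere. In the frame that follows $R$, magnetic noise acts along $\bm n=R^T\hat{\bm z}$ and amplitude noise acts along $\bm v=R^T\bm\Omega$. Their integrals $\bm Y=\int\bm n\,dt$ and $\bm X=\int\bm v\,dt$ are the error curves used in geometric pulse design~\cite{kabytayev,nelson,piliouras}. Suppose these curves are bounded, centered on the origin, and fast compared with the noise. To second order in the noise, $W$ then decays at the rate
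\begin{equation}
\Gamma=D_a\overline{|\bm X|^2}+D_b\overline{|\bm Y|^2},
\label{eq:second}
\end{equation}
where the bar is a time average. Speeding up a waveform of fixed shape, $\bm\Omega(t)=\Omega\bm f(\Omega t)$, shrinks $\bm Y$ but leaves the size of $\bm X$ unchanged. Every such waveform therefore has a floor proportional to $D_a$.

The two curves cannot be shrunk independently, because $\bm v\perp\bm n$ and $\dot{\bm n}=\bm n\times\bm v$. Our central observation is that the vector
\begin{equation}
\bm\Phi=\left(1-\tfrac12|\bm X|^2\right)\bm n+\bm X\times\bm n+(\bm X\cdot\bm n)\bm X
\label{eq:Phi}
\end{equation}
satisfies $|\bm\Phi|\ge1$ and moves at exactly the speed $\frac12|\bm v||\bm X|^2$. It equals $\bm n$ whenever $\bm X=0$. Any pulse that begins and ends with $\bm X=0$ and turns $\bm n$ through an angle $\theta\le\pi$ therefore obeys
\begin{equation}
\int|\bm X|^2dt\ge\frac{2\theta}{\Omega}.
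\label{eq:cost}
\end{equation}

Equation~(\ref{eq:cost}) charges a fixed price for each radian through which the unit-speed curve $\bm Y$ turns. Magnetic noise charges for the distance of $\bm Y$ from the origin. For a regular star polygon with side $L$ and turning angle $\theta$, the total is
\begin{equation}
\frac{2\theta D_a}{\Omega L}+D_bL^2\left(\frac1{12}+\frac14\cot^2\frac\theta2\right).
\label{eq:poly}
\end{equation}
Its minimum is $\Gamma_*$, reached at $\theta_*=2\psi\approx145.9^\circ$ and $L_*\approx2.88\,\ell$. We prove that no other curve in three dimensions does better. Evenly spaced $\pi$ pulses are not optimal, since $\theta=\pi$ gives $2.81$ in place of $\mu$.

To approach Eq.~(\ref{eq:cost}), we divide a rotation by $\theta$ into $k$ equal units. Set $\vartheta=\theta/k$ and $\sin^3\beta=\vartheta/4\pi$ with $0<\beta<\pi/2$. Each unit has four segments, all at amplitude $\Omega$:
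\begin{enumerate}
\item a segment of area $\vartheta/2$ at phase $\pi$;
\item a linear phase ramp from $0$ to $-2\pi\cos\beta$, lasting $2\pi\sin\beta/\Omega$;
\item the reverse ramp back to phase $0$;
\item a second segment of area $\vartheta/2$ at phase $\pi$.
\end{enumerate}
The ramps are off-resonant $2\pi$ rotations with opposite detunings, as in frequency-switched Lee--Goldburg decoupling~\cite{fslg}. Alternating detunings also appear in the composite pulses of Ref.~\cite{kyoseva}. Here, the ramps cancel the amplitude sensitivity of the resonant segments while keeping $\bm X$ close to the origin. The pulse has
\begin{equation}
\int|\bm X|^2dt=\frac{2\theta}{\Omega}\left[1+\left(\frac{2\pi^2}{3}-1\right)\sin^2\beta+\frac{\vartheta^2}{24}\right],
\label{eq:pulse}
\end{equation}
which tends to the bound as $k\to\infty$. Our protocol applies these pulses with angle $\theta_*$ at spacing $L_*$. We group them into blocks and remove the remaining static errors with the universally robust phase cycle of Genov \emph{et al.}~\cite{ur,urproof}. Like constant mechanical dressing, the protocol never drives $\Ket{0}$, and it needs no nuclear polarization.

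Equation~(\ref{eq:second}) gives a leading-order comparison with pulsed decoupling. Short, evenly spaced simple $\pi$ pulses have $\Gamma\ge\pi^2D_a/4$ for any choice of phases, which is $0.93\,\Lambda\,\Gamma_*$. A train of the composite pulses $180_{60}180_{300}180_{60}$~\cite{cummins} at its best spacing has the scaling of Eq.~(\ref{eq:rate}), but with constant $10.7$. Our train has constant $5.8$ for $k=1$ and approaches $2.655$ for large $k$.

To indicate the scales, we take $\sigma/2\pi=84$~kHz, $|A_\||/2\pi=150$~kHz, and the injected noise level $\eta=4.9\%$ from Ref.~\cite{macq}. We assume $\Delta=0$ and $\tau_a=\tau_b=10~\mu$s, which gives $\Omega_*/2\pi=1.7$~MHz. At $\Omega/2\pi=50$~MHz, we then have $\zeta\approx0.1$ and $1/\Gamma_*\approx15$~ms. Simple $\pi$ pulses give at most $1.7$~ms, and a constant drive gives $0.09~\mu$s.

These numbers are only evaluations of asymptotic formulas, because we have not computed $\zeta_0$. Our model also omits spin-lattice relaxation and resonator bandwidth. Neither omission is harmless for the construction. The ramps require frequency excursions of $\Omega\cot\beta$, so realizing Eq.~(\ref{eq:upper}) calls for a stronger and more broadband transducer than the $581$~kHz device of Ref.~\cite{macq}. The bound in Eq.~(\ref{eq:lower}) applies to band-limited waveforms as a special case.

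To summarize, we have found how the optimal coherence of a driven spin depends on drive strength in the regime where amplitude noise limits ordinary CDD. The coherence time keeps growing as $\Omega^{2/3}$, with a prefactor that no open-loop waveform can improve. Since the argument uses only Eq.~(\ref{eq:H}), it applies equally to microwave and optical drives.

\section{Supplementary Information}

\section{Noise-Averaged Dynamics}

We use units with $\ell=1$ and write $\nu=D_b$. Then $\Omega=\Lambda$, $D_a=\nu\Lambda$, and $\Gamma_*=\mu\nu$. Equation~(\ref{eq:zeta}) implies
\begin{equation}
\eta\le\zeta,\qquad \nu\Lambda^2=\eta^2\Lambda/\tau_a\le\zeta^2.
\label{eq:small}
\end{equation}
The matrix of $\bm b\mapsto\bm a\times\bm b$ is $\cx{\bm a}$. For matrices, $|f|^2=\tr f^Tf$, $\langle f,f'\rangle=\E\tr f^Tf'$, and $\|f\|^2=\E|f|^2$. Note that $|\cx{\bm a}|^2=2|\bm a|^2$.

From here on, $R$ denotes the noisy Bloch rotation. It obeys $\dot R=\cx{\bm\omega}R$, where $\bm\omega$ is the vector in braces in Eq.~(\ref{eq:H}). Since $|\tr U|^2=1+\tr R$, the mean rotation $M=\E R$ determines the coherence:
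\begin{equation}
W=\max_{O}\frac{\tr O^TM-1}{2}=1-\frac14\min_{O}\|R-O\|^2,
\label{eq:W}
\end{equation}
where $O\in SO(3)$. In particular, $W$ is convex in $M$.

If $\det M>0$, then
\begin{equation}
W\le\sqrt{\det M}.
\label{eq:det}
\end{equation}
To see this, make $M$ diagonal and positive by fixed rotations on both sides. Let $P_0,\dots,P_3$ be the mean squares of the four quaternion components of the resulting propagator. Then $W=2P_0-1$, and the diagonal entries of $M$ are $W+2P_i$ for $i=1,2,3$. For $W>0$, their product is at least $W^3+2W^2(P_1+P_2+P_3)=W^2$.

Let $u(t;\epsilon,\delta)$ be the mean of $R(t)$ conditioned on the noise values at time $t$, for a fixed sublevel. It obeys the stochastic Liouville equation~\cite{kubo}
\begin{equation}
\partial_tu=\cx{\bm\omega}u+\mathcal Lu,\qquad u(0)=1,
\label{eq:sle}
\end{equation}
with $\mathcal L=D_a\partial_\epsilon^2-\epsilon\partial_\epsilon/\tau_a+D_b\partial_\delta^2-\delta\partial_\delta/\tau_b$. Under the stationary Gaussian distribution,
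\begin{equation}
\begin{split}
\mathcal E(f,f')&\equiv-\langle f,\mathcal Lf'\rangle\\
&=D_a\langle\partial_\epsilon f,\partial_\epsilon f'\rangle+D_b\langle\partial_\delta f,\partial_\delta f'\rangle .
\end{split}
\end{equation}
A conditioned OU path depends affinely on its endpoint. All noise derivatives of $u$ are therefore bounded on finite time intervals, which justifies the integrations by parts below.

\section{Geometry of the Error Curves}

This section proves the following inequality. \emph{For each $\kappa\in(0,1)$ there are a constant $c_\kappa$ and a function $\mathcal V(\bm n,\bm X,\bm Y)$ with $|\mathcal V|\le4$ such that}
\begin{equation}
\begin{split}
\frac{d\mathcal V}{dt}\ge{}&\mu-\kappa-|\bm v||\bm X|^2-|\bm Y|^2\\
&-c_\kappa\left(|\bm X|+|\bm e_1|+|\bm e_2|\right)
\end{split}
\label{eq:geom}
\end{equation}
\emph{almost everywhere along any absolutely continuous path with $|\bm n|=1$, $\bm v\perp\bm n$, and}
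\begin{equation}
\dot{\bm n}=\bm n\times\bm v,\qquad \dot{\bm X}=\bm v+\bm e_1,\qquad \dot{\bm Y}=\bm n+\bm e_2.
\label{eq:path}
\end{equation}
The vectors $\bm e_{1,2}$ will absorb the higher orders of the noise.

\subsection{The Cost of Turning}

Take $\bm e_1=0$ first. The terms of Eq.~(\ref{eq:Phi}) have derivatives
\begin{align*}
\tfrac{d}{dt}(\bm n+\bm X\times\bm n)&=(\bm X\cdot\bm v)\bm n-(\bm X\cdot\bm n)\bm v,\\
\tfrac{d}{dt}\left(-\tfrac12|\bm X|^2\bm n\right)&=-(\bm X\cdot\bm v)\bm n-\tfrac12|\bm X|^2\dot{\bm n},\\
\tfrac{d}{dt}\left[(\bm X\cdot\bm n)\bm X\right]&=(\bm X\cdot\dot{\bm n})\bm X+(\bm X\cdot\bm n)\bm v.
\end{align*}
Their sum is $\dot{\bm\Phi}=(\bm X\cdot\dot{\bm n})\bm X-\frac12|\bm X|^2\dot{\bm n}$, which has norm $\frac12|\bm X|^2|\bm v|$. Expanding the square in Eq.~(\ref{eq:Phi}) gives
\begin{equation}
|\bm\Phi|^2=1+\tfrac14|\bm X|^4+(\bm X\cdot\bm n)^2.
\end{equation}
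The unit vector $\bm m=\bm\Phi/|\bm\Phi|$ thus moves no faster than $\bm\Phi$. This proves Eq.~(\ref{eq:cost}).

The derivative of $\bm\Phi$ with respect to $\bm X$ has operator norm at most $1+3|\bm X|\le6|\bm\Phi|$. For general $\bm e_1$, it follows that
\begin{equation}
|\dot{\bm m}|\le\tfrac12|\bm v||\bm X|^2+6|\bm e_1|,\qquad |\bm m-\bm n|\le6|\bm X|.
\label{eq:m}
\end{equation}

\subsection{Optimality of the Star Polygon}

Describe a side of the polygon by its half-length $s$ and its distance $\rho$ from the center. Then $\theta=2\psi$ with $\psi=\arctan(s/\rho)$. Minimizing Eq.~(\ref{eq:poly}) over $s$ at fixed $\psi$ shows that
\begin{equation}
\mu=\min_{s,\rho>0}\left[\frac{2\arctan(s/\rho)}{s}+\rho^2+\frac{s^2}{3}\right].
\label{eq:mu2}
\end{equation}
The function minimized in Eq.~(\ref{eq:mu}) is, before taking the cube root, strictly convex in $\psi^2$. This holds because $\psi^2/\sin^2\psi$ has positive Taylor coefficients in $\psi^2$. Its only stationary point solves $\frac13+\cot^2\psi=\psi\cot\psi/\sin^2\psi$, which gives $\psi\approx1.273$. The limit $\psi\to0$ shows that $\mu\le3$.

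For a unit vector $\bm m$ and $\bm Y\ne0$, now let $s=\bm Y\cdot\bm m$ and $\rho=|\bm Y\times\bm m|$. For $s\ge0$ and $\rho>0$, define
\begin{equation}
\begin{split}
V(s,\rho)&=\min_{s'\ge s}Z(s,\rho;s'),\\
Z&=2\arctan\frac{s'}{\rho}-\int_s^{s'}(\mu-\rho^2-\lambda^2)\,d\lambda.
\end{split}
\end{equation}
Equation~(\ref{eq:mu2}) gives $V(0,\rho)=0$. We extend $V$ as an odd function of $s$, and by continuity to $\rho=0$, $s\ne0$. Because $Z$ increases for $s'>\sqrt3$, the minimum is attained with $s'-s\le\sqrt3$. Hence $V$ is locally Lipschitz away from the origin. For $s\ge0$ we have $-\frac23\mu^{3/2}\le V\le\pi$, so $|V|\le4$.

We need two properties of $V$. The first concerns straight motion. For $s\ge0$,
\[
V-\int_0^s(\mu-\rho^2-\lambda^2)\,d\lambda=\min_{s'\ge s}Z(0,\rho;s').
\]
The right side is nondecreasing in $s$. Together with oddness, this gives $\bm m\cdot\nabla_{\bm Y}V\ge\mu-|\bm Y|^2$ almost everywhere.

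The second property concerns turning. At fixed $|\bm Y|$, the derivative with respect to $\psi=\arctan(s/\rho)$ is $\partial_\psi=\rho\partial_s-s\partial_\rho$. Consider a point with $s,\rho>0$ at which $V$ is differentiable. If $s'=s$ is a minimizer, then $V$ touches its upper bound $2\psi$ there, and $\partial_\psi V=2$. Otherwise, a minimizer $s'>s$ satisfies
\[
\frac{2\rho}{\rho^2+s'^2}=\mu-\rho^2-s'^2,
\]
and $V$ touches its local upper bound $Z(\cdot,\cdot\,;s')$. Differentiating $Z$ and using this relation gives
\begin{equation}
\partial_\psi V=\rho(s'-s)^2+\frac{2(\rho^2+ss')}{\rho^2+s'^2}.
\end{equation}
At fixed $\rho$ and $s'$, the right side is nonnegative and convex on $0\le s\le s'$. It equals $2$ at $s=s'$, and it equals $\rho(\mu-\rho^2)\le\rho(3-\rho^2)\le2$ at $s=0$. Thus $|\partial_\psi V|\le2$ almost everywhere. Since $\pi/2-\psi$ is the angle between $\bm m$ and $\bm Y$, the function $V$ is $2$-Lipschitz in $\bm m$ on the unit sphere.

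Finally, convolve $V$ in $\bm Y$ with a smooth radial probability density supported in $|\bm Y|\le\sqrt\kappa$. The result $V_\kappa$ is still bounded by $4$ and $2$-Lipschitz in $\bm m$. Its gradient in $\bm Y$ is bounded by a constant that depends only on $\kappa$, and
\[
\bm m\cdot\nabla_{\bm Y}V_\kappa\ge\mu-\kappa-|\bm Y|^2.
\]
Set $\mathcal V=V_\kappa(\bm Y,\bm\Phi/|\bm\Phi|)$. Then $\dot{\mathcal V}\ge(\bm n+\bm e_2)\cdot\nabla_{\bm Y}V_\kappa-2|\dot{\bm m}|$, and Eq.~(\ref{eq:m}) yields Eq.~(\ref{eq:geom}).

\section{Decoherence Under an Arbitrary Waveform}

We now prove Eq.~(\ref{eq:lower}) without expanding in the noise. Fix a small $\kappa$ and a constant $N\ge\max\{1,4c_\kappa/\kappa\}$. In this section, $o(1)$ denotes a quantity that vanishes as $\zeta\to0$, uniformly in the waveform and in time.

\subsection{Separating the Fast Noise}

Let $t_a=N/\sqrt\Lambda$ and $t_b=N$. For small $\zeta$, these are shorter than $\tau_a$ and $\tau_b$. The spectrum $2D_a/(\omega^2+\tau_a^{-2})$ then exceeds $2D_a/(\omega^2+t_a^{-2})$ at every frequency. We can therefore write $\epsilon=\epsilon_f+\epsilon_s$ as a sum of independent stationary Gaussian processes, where $\epsilon_f$ is OU with diffusion constant $D_a$ and correlation time $t_a$. We split $\delta=\delta_f+\delta_s$ in the same way. The fast variances are
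\begin{equation}
\eta_f^2=N\nu\sqrt\Lambda,\qquad\sigma_f^2=N\nu.
\end{equation}
Integrating the difference of the spectra shows that $\epsilon_s$ has absolutely continuous paths, with
\begin{equation}
\E\epsilon_s^2\le\zeta^2,\qquad \E\dot\epsilon_s^2=D_a(t_a^{-1}-\tau_a^{-1})\le\zeta^2.
\label{eq:slow}
\end{equation}

By convexity of $W$, it suffices to bound the coherence $W_s$ conditioned on the slow paths and the sublevel, and then to average. Until that last step, $\E$, $u$, $M$, and $\mathcal L$ refer to the fast noise only. Put $g=1+\epsilon_s$ and
\[
A=\cx{g\bm\Omega+(\xi+\delta_s)\hat{\bm z}},\qquad B=\cx{\epsilon_f\bm\Omega+\delta_f\hat{\bm z}}.
\]
While $M=\E u$ is invertible, write $u=(1+w)M$, so that $\E w=0$. Equation~(\ref{eq:sle}) gives $\dot M=(A+G)M$ with $G=\E[Bw]$, and
\begin{equation}
\partial_tw=[A,w]+B(1+w)-(1+w)G+\mathcal Lw.
\label{eq:w}
\end{equation}
Define $p=\E\,\partial_\epsilon w$, $q=\E\,\partial_\delta w$, and
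\begin{equation}
J^2=\tfrac12\left(\Lambda\|\partial_\epsilon w\|^2+\|\partial_\delta w\|^2\right)=\frac{\mathcal E(w,w)}{2\nu}.
\end{equation}
Gaussian integration by parts gives $G=\eta_f^2\cx{\bm\Omega}p+\sigma_f^2\cx{\hat{\bm z}}q$. Hence $|G|\le2N\nu\Lambda J$.

\subsection{Contraction of the Bloch Sphere}

Because $A$ and $B$ are antisymmetric, Eq.~(\ref{eq:w}) implies
\[
\tfrac12\tfrac{d}{dt}\|w\|^2=-\tr G-\langle w,wG\rangle-2\nu J^2.
\]
While $\|w\|\le\frac12$, the right side is at most
\[
4N\nu\Lambda J-2\nu J^2\le4N^2\nu\Lambda^2-\nu J^2.
\]
The Gaussian Poincar\'e inequality gives
\[
\|w\|^2\le\eta_f^2\|\partial_\epsilon w\|^2+\sigma_f^2\|\partial_\delta w\|^2\le2N\nu J^2.
\]
Since $w(0)=0$, these inequalities and Eq.~(\ref{eq:small}) give $\|w\|^2\le8N^3\zeta^2$. For small $\zeta$, the norm never reaches $\frac12$. Then $G=\E[Bw]$ stays bounded, so $M$ stays invertible with $\det M>0$ at all times.

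Next consider $Q=\E[u^Tu]=M^T(1+\E[w^Tw])M$. Equation~(\ref{eq:sle}) gives
\[
\dot Q=-2M^T\,\E\!\left[D_a\partial_\epsilon w^T\partial_\epsilon w+D_b\partial_\delta w^T\partial_\delta w\right]M.
\]
Therefore $\frac{d}{dt}\ln\det Q\le-4\nu J^2/(1+\|w\|^2)$. Since $(\det M)^2\le\det Q$, Eq.~(\ref{eq:det}) yields
\begin{equation}
W_s(t)\le\exp\left[-\frac{\nu}{1+8N^3\zeta^2}\int_0^tJ^2dt'\right].
\label{eq:contract}
\end{equation}

\subsection{Error Curves at Finite Noise}

Differentiating Eq.~(\ref{eq:w}) with respect to the noise values and averaging gives the exact equations
\begin{align}
\dot p&=[A,p]+\cx{\bm\Omega}+\left\{\E[B\partial_\epsilon w]-pG-p/t_a\right\},\nonumber\\
\dot q&=[A,q]+\cx{\hat{\bm z}}+\left\{\E[B\partial_\delta w]-qG-q/t_b\right\}.
\label{eq:pq}
\end{align}
We bound the three kinds of term in braces. The damping terms have norm at most $\sqrt2J/N$. The terms containing $G$ have norm at most $2\sqrt2N\nu\Lambda J^2$. For the terms containing $B$, two integrations by parts give
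\[
\E[\epsilon_f\partial_\delta w]=\frac{\eta_f^2}{\sigma_f^2}\E[\delta_f\partial_\epsilon w]=\sqrt\Lambda\,\E[\delta_f\partial_\epsilon w].
\]
The Cauchy--Schwarz inequality then gives
\begin{align*}
|\E[B\partial_\epsilon w]|&\le(\eta_f\Lambda+\sigma_f)\sqrt{2/\Lambda}\,J,\\
|\E[B\partial_\delta w]|&\le(\Lambda+1)\sigma_f\sqrt2\,J.
\end{align*}
Both are at most $2\sqrt{2N}\zeta J$. For small $\zeta$, each brace in Eq.~(\ref{eq:pq}) therefore has norm at most $(1+J^2)/N$.

Let $\cx{\bm x}$ and $\cx{\bm y}$ be the antisymmetric parts of $p$ and $q$. They satisfy $\Lambda|\bm x|^2+|\bm y|^2\le J^2$. Let $\dot R_s=AR_s$ with $R_s(0)=1$, and define
\begin{align*}
\bm n&=R_s^T\hat{\bm z},& \bm v&=gR_s^T\bm\Omega,\\
\bm X&=gR_s^T\bm x,& \bm Y&=R_s^T\bm y.
\end{align*}
By Eq.~(\ref{eq:pq}), these vectors satisfy Eq.~(\ref{eq:path}) with
\[
|\bm e_1|\le|\dot g|J+|g|\frac{1+J^2}{N},\qquad|\bm e_2|\le\frac{1+J^2}{N}.
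\]

Rare large values of $g$ are handled by the weight $h=\max\{1,|g|\}^{-3}$. It satisfies $|\dot h|\le3|\dot g|$, $1-h\le3|\epsilon_s|$, and
\[
h\left(|\bm v||\bm X|^2+|\bm Y|^2\right)\le J^2.
\]
We also have $|\dot g|J\le N\dot g^2+J^2/N$ and, for small $\zeta$, $h|\bm X|\le J/\sqrt\Lambda\le(1+J^2)/N$. Equation~(\ref{eq:geom}) and our choice of $N$ now give
\begin{equation}
\frac{d}{dt}(h\mathcal V)\ge\mu-2\kappa-(1+\kappa)J^2-\chi,
\end{equation}
where $\chi=3\mu|\epsilon_s|+c_\kappa N\dot\epsilon_s^2+12|\dot\epsilon_s|$. Since $|h\mathcal V|\le4$, integration gives
\begin{equation}
(1+\kappa)\int_0^tJ^2dt'\ge(\mu-3\kappa)t-\int_0^t\chi\,dt'
\end{equation}
for $t\ge8/\kappa$. By Eq.~(\ref{eq:slow}), the mean of $\chi$ over the slow noise is $o(1)$.

Together with Eq.~(\ref{eq:contract}), this shows that $W_s\le\min\{1,e^{-a+\Xi}\}$. Here $a=[1-O(\kappa)]\Gamma_*t$ is deterministic, and $\Xi\ge0$ has mean $o(1)\,a$. Convexity of the exponential gives
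\[
\min\{1,e^{-a+\Xi}\}\le e^{-a}+(1-e^{-a})\,\Xi/a.
\]
Averaging, and using concavity of $1-e^{-a}$, we obtain
\[
1-W\ge[1-O(\kappa)]\left(1-e^{-\Gamma_*t}\right).
\]
Rescaling $\kappa$ proves Eq.~(\ref{eq:lower}).

\section{Construction of the Optimal Sequence}

\subsection{Frequency-Switched Pulses}

Write $S=\sin\beta$ and $C=\cos\beta$. In the frame that follows the drive phase, the two ramps have constant fields $(\Omega/S)\bm a_\pm$ with $\bm a_\pm=(S,0,\pm C)$. Each ramp is a full $2\pi$ rotation, and the phase returns to zero after both. The unit is therefore a rotation by $-\vartheta$ about $\hat{\bm x}$.

Use the toggling-frame axes reached at the end of the first segment, where $\bm X=-\frac12\vartheta\hat{\bm x}=-2\pi S^3\hat{\bm x}$. During the first ramp, with $\alpha=\Omega t/S\in[0,2\pi]$ and $\bm a'=(C,0,-S)$,
\begin{equation}
\begin{split}
\bm X={}&-2\pi S^3\hat{\bm x}+S^2\alpha\,\bm a_+\\
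&+SC\left[\bm a'\sin\alpha-\hat{\bm y}(1-\cos\alpha)\right].
\end{split}
\end{equation}
The two ramps together add $2\pi S^2(\bm a_++\bm a_-)=\vartheta\hat{\bm x}$ to $\bm X$. The last segment then returns $\bm X$ exactly to zero.

On the first ramp,
\begin{align*}
|\bm X|^2={}&4\pi^2S^6+S^4\alpha^2+2S^2C^2(1-\cos\alpha)\\
&-4\pi S^4(S^2\alpha+C^2\sin\alpha).
\end{align*}
Integrating with $\Omega\,dt=S\,d\alpha$ gives $\vartheta(C^2+2\pi^2S^2/3)$. On the second ramp, $|\bm X|^2$ is the same function of $2\pi-\alpha$. Each resonant segment contributes $\vartheta^3/24$. Summing over the $k$ units proves Eq.~(\ref{eq:pulse}).

\subsection{Blocks and Phase Cycling}

Pulses about $\hat{\bm x}$ keep $\bm n$ in the $yz$ plane during the delays. The optimal polygon has its vertices on a circle of radius $r_*=L_*/[2\sin(\theta_*/2)]$. One block consists of the following steps:
\begin{enumerate}
\item a delay $r_*$, then a pulse of angle $(\pi+\theta_*)/2$;
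\item $j$ delays of length $L_*$, separated by pulses of angle $\theta_*$;
\item a pulse of angle $(\pi+\theta_*)/2$, then a delay $r_*$;
\item a pulse with angle in $(0,2\pi]$ that makes the total angle $\pi$ modulo $2\pi$.
\end{enumerate}
Every pulse is built from $k$ units as above. At fixed $j$ and $k$, the pulses last a time $O(1/\Lambda)$. Up to this error, $\bm Y$ runs from the center to a vertex, follows $j$ sides, and returns to the center. The curve $\bm X$ vanishes during the delays. Equations~(\ref{eq:poly}) and (\ref{eq:pulse}) then give the noiseless average
\begin{equation}
\lim_{\Lambda\to\infty}\overline{\Lambda|\bm X|^2+|\bm Y|^2}=\mu+O(j^{-1})+O(k^{-2/3}).
\label{eq:nominal}
\end{equation}

One period of the waveform consists of $n_c$ blocks, with $n_c$ a multiple of four. We shift the drive phase of block $l=0,\dots,n_c-1$ by $2\pi l^2/n_c$. This is a universally robust cycle~\cite{ur}, and we use the following property, proved in Ref.~\cite{urproof}. If the unshifted block has any propagator $U_b\in SU(2)$, then the cycle propagator $U_c$ obeys $-\frac12\tr U_c\ge1-2|(U_b)_{11}|^{n_c}$. Equivalently,
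\begin{equation}
\|U_c+1\|_{\rm op}\le2\,|(U_b)_{11}|^{n_c/2}.
\label{eq:ur}
\end{equation}
Each block returns $\bm X$ to zero and $\bm Y$ to within $O(1/\Lambda)$ of zero. A phase shift only rotates these curves, so Eq.~(\ref{eq:nominal}) also holds for the full cycle.

\section{Coherence Under the Optimal Sequence}

\subsection{Comparison With Frozen Noise}

Fix a sublevel. Let $R_0(t;\epsilon,\delta)$ be the rotation when the noise is frozen at the values $(\epsilon,\delta)$. Its error curves are defined by $\partial_\epsilon R_0=R_0\cx{\bm X}$ and $\partial_\delta R_0=R_0\cx{\bm Y}$. With $R_0$ evaluated at the final noise values, we claim that
\begin{equation}
\tfrac14\|R(t)-R_0(t)\|^2\le I\equiv\nu\int_0^t\E\left[\Lambda|\bm X|^2+|\bm Y|^2\right]dt'.
\label{eq:frozen}
\end{equation}
This holds for any waveform and any noise strength. Indeed, Eq.~(\ref{eq:sle}) gives
\begin{align*}
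\tfrac{d}{dt}\|u-2R_0\|^2&=-2\mathcal E(u,u)+4\mathcal E(R_0,u)\\
&\le2\mathcal E(R_0,R_0)=4\dot I.
\end{align*}
Thus $\|u-2R_0\|^2\le3+4I$. Since $\|R_0\|^2=3$,
\[
6-\langle R_0,u\rangle=\langle R_0,2R_0-u\rangle\le3+2I.
\]
The identity $\|R-R_0\|^2=6-2\langle R_0,u\rangle$ now gives Eq.~(\ref{eq:frozen}).

\subsection{Static Errors}

Choose $j$ and $k$ so that the right side of Eq.~(\ref{eq:nominal}) is below $(1+\kappa/2)\mu$, and fix $n_c\ge3K+4$. Implied constants below depend only on these choices. Let $r=|\epsilon|+|\xi+\delta|$. Its Gaussian moments satisfy $\E r^m=O(\zeta^m)$ for each fixed $m$.

The duration and total pulse area of a cycle are bounded independently of $\Lambda$. Within a cycle, each derivative of the propagator with respect to $\epsilon$ and $\xi+\delta$ is therefore bounded uniformly over all their real values. A single pulse depends on these variables only through $\epsilon$ and $(\xi+\delta)/\Lambda$, again with bounded derivatives. Its total increment of $\bm X$ vanishes at $r=0$. In the first cycle, it follows that
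\begin{align*}
|\bm X|&\le|\bm X|_{r=0}+O(|\epsilon|+r/\Lambda),\\
|\bm Y|&\le|\bm Y|_{r=0}+O(r).
\end{align*}
Because $\eta^2\Lambda\le\zeta$, these corrections raise the cycle average of $\E[\Lambda|\bm X|^2+|\bm Y|^2]$ by at most $o(1)$.

At $r=0$ a block is an exact $\pi$ rotation about $\hat{\bm x}$, so $|(U_b)_{11}|=O(r)$. By Eq.~(\ref{eq:ur}), the cycle rotation is $1+O(r^{n_c/2})$. Its Taylor coefficients of orders $1$ through $n_c/2-1$ therefore vanish, and its gradient is $O(r^{n_c/2-1})$. After $l$ cycles,
\begin{equation}
|R_0-1|=O(lr^{n_c/2}),\quad |\bm X|+|\bm Y|=O(lr^{n_c/2-1}).
\end{equation}

Since $W\ge-1$, Eq.~(\ref{eq:upper}) needs proof only for $t\le2/\Gamma_*$. In this range $l=O(1/\nu)=O(\zeta^{-K})$. Equation~(\ref{eq:small}) also gives $\Lambda\le\nu^{-1/2}\le\zeta^{-K/2}$. The offsets carried into later cycles thus have weighted mean square $O(\Lambda l^2\zeta^{n_c-2})=o(1)$. At every multiple of the period in this range,
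\begin{align*}
I&\le[1+\kappa/2+o(1)]\,\Gamma_*t,\\
\|R_0-1\|^2&=O(l^2\zeta^{n_c})=O(\zeta^{n_c-2K})\,\Gamma_*t.
\end{align*}
Taking $O=1$ in Eq.~(\ref{eq:W}) and using Eq.~(\ref{eq:frozen}), we find
\[
1-W\le\left(\sqrt I+\tfrac12\|R_0-1\|\right)^2\le(1+\kappa)\,\Gamma_*t
\]
for small $\zeta$. The waveform and the target rotation are the same for both sublevels, so the bound holds for any mixture of them. This proves Eq.~(\ref{eq:upper}). We take $t_0$ large enough to cover both the period and the minimum time required for Eq.~(\ref{eq:lower}).

\section{Rates of Other Protocols}

The comparisons in the main text are second-order estimates, and the proofs above do not use them. Let $\bm v_\omega$ and $\bm n_\omega$ be the Fourier components of the noiseless $\bm v$ and $\bm n$ for a periodic drive. The second-order rate is
\begin{equation}
\Gamma=\sum_\omega\left(\frac{D_a|\bm v_\omega|^2}{\omega^2+\tau_a^{-2}}+\frac{D_b|\bm n_\omega|^2}{\omega^2+\tau_b^{-2}}\right).
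\end{equation}
It reduces to Eq.~(\ref{eq:second}) when all frequencies present are large compared with $1/\tau_a$ and $1/\tau_b$. For a waveform of fixed shape, both $\omega$ and $\bm v_\omega$ scale with $\Omega$. The amplitude-noise term is then positive and never decreases as $\Omega$ grows.

A simple $\pi$ pulse displaces $\bm X$ by a distance $\pi$. The values of $\bm X$ in two successive delays therefore have a mean square distance of at least $\pi^2/4$ from any center. This gives the floor $\pi^2D_a/4$ for short, evenly spaced pulses.

For short pulses that return $\bm X$ to zero, let $\mathcal C=\Omega\int|\bm X|^2dt$ be the cost of one pulse. Replacing $2\theta$ by $\mathcal C$ in the first term of Eq.~(\ref{eq:poly}) and minimizing over $L$ replaces $\mu$ by
\begin{equation}
3\left[\frac{\mathcal C^2}{4}\left(\frac1{12}+\frac14\cot^2\frac\theta2\right)\right]^{1/3}.
\end{equation}
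For $180_{60}180_{300}180_{60}$, the curve $\bm X$ is an equilateral triangle of side $\pi$ with a vertex at the origin. Hence $\mathcal C=(\frac13+\frac56+\frac13)\pi^3$, and the constant is $10.7$. For our pulse with $\theta=\theta_*$ and $k=1$, the bracket in Eq.~(\ref{eq:pulse}) equals $3.19$, and the constant is $3.19^{2/3}\mu\approx5.8$.

\end{document}
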